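\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{qu}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newenvironment{restated}[1]{\begin{trivlist}
\item[\hskip\labelsep{\bfseries Theorem #1.}]\itshape}{\end{trivlist}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ab}{\textnormal{\textbf{ab}}}
\newcommand{\DP}[1]{\mathcal{DP}(#1)}
\newcommand{\DPAB}[1]{\mathcal{DP}(#1,\ab)}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bx}{\mathbf{x}}

\title[Abelianisation constraints in free-by-cyclic groups with centre]{A short solution of the Diophantine Problem with abelianisation constraints in some free-by-cyclic groups}
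\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of a theorem of Ciobanu, Gray and Levine: in a free-by-cyclic group with non-trivial centre and virtually cyclic abelianisation, equations with abelianisation constraints are decidable and have EDT0L solution sets.

The proof is a substitution of variables that moves the whole problem into one virtually free group. It also covers inequations and arbitrary rational constraints inside the free normal subgroup.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Diophantine Problem} $\DP{G}$ for a group $G$ asks whether a given finite system of equations can be solved in $G$. In the version with \emph{abelianisation constraints}, introduced in \cite{CiobanuGarreta} and written $\DPAB{G}$, the image of the solution in $G/[G,G]$ has to satisfy a second system. We consider [f.g.\ free]-by-cyclic groups, that is, groups $F\rtimes\Z$ with $F$ free of finite positive rank, and give a new proof of the following result of Ciobanu, Gray and Levine.

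\begin{theorem}[{\cite[Theorem 1.2]{CGL}}]\label{thm:main}
If $G$ is a [f.g.\ free]-by-cyclic group whose centre is non-trivial and whose abelianisation is virtually cyclic, then $\DPAB{G}$ is decidable and EDT0L.
\end{theorem}

The groups in question are exactly the tree-GBS groups \cite[Proposition 4.1]{CGL}. They include the torus knot groups and the braid group on three strands.

The proof in \cite{CGL} uses Levitt's work \cite{Levitt07} to present $G$ as a tree of infinite cyclic groups. From this presentation it constructs an embedding of $G$ with finite index in $V\times\Z$, where $V$ is virtually free. Equations are solved in each factor by the theorem of Diekert and Elder \cite{DiekertElder}. The two solution languages are merged by adapting Levine's theorem on direct products \cite[Proposition 4.10]{Levine23}, and the result is cut down to $G$ by his theorem on recognisable constraints \cite[Proposition 6.1]{Levine23}.

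Of these tools we keep only the theorem of Diekert and Elder. The idea is that \emph{$V$ already contains a copy of $\Z$}, so a second factor is unnecessary. Write $G=F\rtimes\langle t\rangle$, choose a central element $z\in Ft^m$ with $m>0$, and put $V=G/\langle z\rangle$. Every element of $G$ has a unique expression $ut^iz^n$ with $u\in F$ and $0\le i<m$. We guess $i$, and record $u$ and $n$ by the two elements $u$ and $a^n$ of $V$, where $a$ is a basis element of $F$. Each equation over $G$ then becomes two equations over $V$. Replacing the letter $a$ by $z$ in the appropriate coordinates recovers the solutions in $G$.

This argument does not involve the abelianisation, and it proves the following.

\begin{theorem}\label{thm:general}
Let $G=F\rtimes\Z$ be a [f.g.\ free]-by-cyclic group with non-trivial centre. Then satisfiability of Boolean combinations of equations over $G$ and constraints in rational subsets of $F$ is decidable. The solution sets are effectively EDT0L, in the normal form $ut^iz^n$.
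\end{theorem}

Theorem~\ref{thm:main} is the case in which the constraint is $[G,G]$. Some restriction on the constraints is needed, because arbitrary rational constraints are undecidable even in $F_2\times\Z$ \cite{GrayLevine}. Any proof must also solve equations in virtually free groups, as we recall in Remark~\ref{rmk:necessary}.

\subsection*{Connections to earlier work}
From \cite{CGL} we take two ideas: an element of $G$ is determined by its images in $V$ and $\Z$, and $[G,G]$ is a rational constraint because it is finitely generated. We prove the little that we need of each. For the central quotient see also Bridson and Piwek \cite{BridsonPiwek}, and for a general embedding theorem that avoids GBS groups see Minasyan \cite[Corollary 4.5]{Minasyan}. Separating equations in a central extension into a virtually free part and a linear part goes back to Liang \cite{Liang}. Guessing the image of a solution in a finite quotient is standard, as in Ciobanu, Holt and Rees \cite[Lemma 3.4]{CHR}. Representing integers by powers of a fixed element is familiar from undecidability proofs, such as those of \cite{CiobanuGarreta,CGL}. Our contribution is to use that last device to carry out the whole reduction inside $V$, which removes both the embedding and the two transfer theorems.

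\section{Preliminaries}

\subsection{The Diophantine Problem with constraints}\label{sec:constraints}

For a group $G$ and variables $\bx=\{X_1,\dots,X_k\}$, let $G[\bx]$ be the free product of $G$ with the free group on $\bx$. For $w\in G[\bx]$ and $\mathbf g\in G^k$, let $w(\mathbf g)\in G$ be the result of substituting $g_j$ for each $X_j$.

A subset of a monoid is \emph{rational} if it is accepted by a finite automaton whose edges are labelled by elements of the monoid, and it is given to an algorithm by such an automaton. Finite sets and finitely generated subgroups of a group are rational.

\begin{dfn}
A \emph{formula} over $G$ is a Boolean combination of conditions $w\in R$, where $w\in G[\bx]$ and $R\subseteq G$ is rational. A \emph{solution} is a tuple $\mathbf g\in G^k$ that makes the formula true when each $w$ is replaced by $w(\mathbf g)$.
\end{dfn}

An equation $w=1$ is the condition $w\in\{1\}$. An equation in $G/[G,G]$ becomes the condition $w\in[G,G]$ once its constants are lifted to $G$. Thus an instance of $\DPAB{G}$ is a conjunction of conditions $w\in\{1\}$ and $w\in[G,G]$.

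\subsection{EDT0L solutions}

A language $L\subseteq\Delta^*$ is \emph{EDT0L} if $L=\{h(\omega)\mid h\in H\}$ for some finite alphabet $C\supseteq\Delta$, some word $\omega\in C^*$ and some rational set $H$ of endomorphisms of $C^*$. The class is effectively closed under finite unions; see \cite[Section 3]{CE21}. Similarly, a set $\mathcal S\subseteq(\Sigma^*)^\ell$ is an \emph{EDT0L relation} if
\[
\mathcal S=\{(h(d_1),\dots,h(d_\ell))\mid h\in H\}
\]
for some finite alphabet $C\supseteq\Sigma$, letters $d_1,\dots,d_\ell\in C$ and rational set $H$ of endomorphisms of $C^*$.

As in \cite{Levine23}, a problem over $G$ is \emph{EDT0L} if there is a normal form $\eta$ for $G$ such that, for every instance, the language of words $\eta(g_1)\#\cdots\#\eta(g_k)$ with $\mathbf g$ a solution is EDT0L. The following routine observation lets us rewrite each coordinate of a relation separately.

\begin{lem}\label{lem:relabel}
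Let $\mathcal S\subseteq(\Sigma^*)^\ell$ be an EDT0L relation, let $\theta_1,\dots,\theta_\ell\colon\Sigma^*\to\Delta^*$ be homomorphisms, and let $s_1,\dots,s_\ell\in\Delta^*$. Then
$\{\theta_1(v_1)s_1\cdots\theta_\ell(v_\ell)s_\ell\mid(v_1,\dots,v_\ell)\in\mathcal S\}$
is effectively an EDT0L language.
\end{lem}

\begin{proof}
Use the alphabet $\Delta\sqcup(C\times\{1,\dots,\ell\})$ and the start word $(d_1,1)s_1\cdots(d_\ell,\ell)s_\ell$. Let each endomorphism in the automaton for $H$ act on every copy of $C$ and fix $\Delta$. Finish with the endomorphism that sends $(c,j)$ to $\theta_j(c)$ for $c\in\Sigma$ and fixes all other letters.
\end{proof}

\subsection{Virtually free groups}

Let $F$ be a finitely generated free normal subgroup of finite index in a group $V$. Given a basis $A$ of $F$ and a transversal $T\ni1$, the \emph{standard normal form} of an element of $V$ is a freely reduced word over $A^{\pm1}$, followed by a letter of $T\setminus\{1\}$ if the element is not in $F$.

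\begin{theorem}[Diekert and Elder {\cite[Theorem 14.2]{DiekertElder}}]\label{thm:DE}
For any such $F$ and $V$ there is a choice of $A$ and $T$ for which an algorithm does the following. Given a formula over $V$, it constructs the set of solutions, in standard normal forms, as an EDT0L relation, and it decides whether this set is empty.
\end{theorem}

In \cite{DiekertElder} the formulas are Boolean combinations of equations and conditions $X\in R$ with $X$ a variable. To allow $w\in R$, replace $w$ by a new variable $W$, conjoin $W=w$ to the whole formula, and discard the coordinate of $W$ from the relation.

\section{Decidability for free-by-cyclic groups with non-trivial centre}

In this section we prove both theorems. Throughout, $G=F\rtimes\langle t\rangle$ has non-trivial centre, and $\chi\colon G\to\Z$ is the homomorphism with kernel $F$ and $\chi(t)=1$.

\begin{lem}\label{lem:structure}
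There is a central element $z\in G$ with $m:=\chi(z)>0$. Let $\pi\colon G\to V=G/\langle z\rangle$ be the quotient map. Then:
\begin{enumerate}
\item $\pi$ embeds $F$ as a normal subgroup of index $m$ in $V$;
\item every $g\in G$ is uniquely $ut^iz^n$ with $u\in F$, $0\le i<m$ and $n\in\Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c\ne1$ be central. If $\chi(c)\ne0$, take $z=c^{\pm1}$. Otherwise the free group $F$ has non-trivial centre, so $F\cong\Z$ and we take $z=t^2$.

Since $\chi(z^n)=mn$, we have $\langle z\rangle\cap F=\{1\}$ and $G/F\langle z\rangle\cong\Z/m\Z$, which is (1). In (2), the integers $i$ and $n$ are determined by $\chi(g)=i+mn$, and then $u=gz^{-n}t^{-i}\in F$.
\end{proof}

We now regard $F$ as a subgroup of both $G$ and $V$, so that rational subsets of $F$ are rational in both. As $\pi$ is injective on $F=\ker\chi$, for every $R\subseteq F$ and $g\in G$ we have
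\begin{equation}\label{eq:test}
g\in R\iff\pi(g)\in R\ \text{ and }\ \chi(g)=0.
\end{equation}
Fix the basis $A$ of $F$ provided by Theorem~\ref{thm:DE}, and fix $a\in A$. Our normal form for $G$ is $ut^iz^n$, with $u$ freely reduced over $A^{\pm1}$ and with $z$ treated as a letter. The next proposition is the whole reduction.

\begin{proposition}\label{prop:reduction}
Let $\Phi$ be a formula over $G$ in the variables $X_1,\dots,X_k$, all of whose constraint sets are rational subsets of $F$. For each $\bi\in\{0,\dots,m-1\}^k$ one can compute a formula $\Phi_\bi$ over $V$ whose set of solutions is
\[
\mathcal S_\bi=\bigl\{(u_1,a^{n_1},\dots,u_k,a^{n_k})\bigm| u_j\in F,\ n_j\in\Z,\ (u_1t^{i_1}z^{n_1},\dots,u_kt^{i_k}z^{n_k})\text{ solves }\Phi\bigr\}.
\]
\end{proposition}

\begin{proof}
Define homomorphisms $\alpha,\beta\colon G[\bx]\to V[U_1,Y_1,\dots,U_k,Y_k]$ on constants $g\in G$ and on variables by
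\begin{align*}
\alpha(g)&=\pi(g), & \alpha(X_j)&=U_j\,\pi(t)^{i_j},\\
\beta(g)&=a^{\chi(g)}, & \beta(X_j)&=a^{i_j}Y_j^{\,m}.
\end{align*}
To obtain $\Phi_\bi$, replace each condition $w\in R$ in $\Phi$ by
\begin{equation}\label{eq:replace}
(\alpha(w)\in R)\wedge(\beta(w)=1),
\end{equation}
and conjoin the constraints $U_j\in F$ and $Y_j\in\langle a\rangle$ for all $j$.

The tuples satisfying these last constraints are those of the form $\mathbf v=(u_1,a^{n_1},\dots,u_k,a^{n_k})$ with $u_j\in F$. Given one, put $g_j=u_jt^{i_j}z^{n_j}$. Then for all $w\in G[\bx]$,
\[
\alpha(w)(\mathbf v)=\pi(w(\mathbf g))\qquad\text{and}\qquad\beta(w)(\mathbf v)=a^{\chi(w(\mathbf g))}.
\]
Indeed, in each identity both sides are homomorphisms in $w$. They agree on $G$ by definition, and on $X_j$ because $\pi(g_j)=u_j\pi(t)^{i_j}$ and $\chi(g_j)=i_j+mn_j$. Since $a$ has infinite order, \eqref{eq:test} shows that $\mathbf v$ satisfies \eqref{eq:replace} if and only if $w(\mathbf g)\in R$. This holds for every condition in $\Phi$, so $\mathbf v$ solves $\Phi_\bi$ if and only if $\mathbf g$ solves $\Phi$.
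\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:structure}(2), a formula $\Phi$ as above has a solution if and only if one of the $m^k$ formulas $\Phi_\bi$ has a solution. Theorem~\ref{thm:DE} decides this.

The same theorem constructs each $\mathcal S_\bi$ as an EDT0L relation. All coordinates lie in $F$, so they are written as freely reduced words over $A^{\pm1}$. Apply Lemma~\ref{lem:relabel} as follows. Leave the word $u_j$ unchanged and follow it by $t^{i_j}$. In the word $a^{n_j}$ replace $a^{\pm1}$ by $z^{\pm1}$, and follow it by $\#$ if $j<k$. This gives the EDT0L language
\[
\{u_1t^{i_1}z^{n_1}\#\cdots\#u_kt^{i_k}z^{n_k}\mid(u_1,a^{n_1},\dots,u_k,a^{n_k})\in\mathcal S_\bi\}.
\]
The union of these languages over the finitely many $\bi$ is the solution language of $\Phi$.
\end{proof}

It remains to bring in the hypothesis on the abelianisation.

\begin{restated}{\ref{thm:main}}
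If $G$ is a [f.g.\ free]-by-cyclic group whose centre is non-trivial and whose abelianisation is virtually cyclic, then $\DPAB{G}$ is decidable and EDT0L.
\end{restated}

\begin{proof}
The map $\chi$ induces a surjection from the virtually cyclic group $G/[G,G]$ onto $\Z$. Its kernel $F/[G,G]$ is therefore finite. So $[G,G]$ is a finitely generated subgroup of $F$, and hence a rational subset of $F$. By Section~\ref{sec:constraints}, Theorem~\ref{thm:general} applies to every instance of $\DPAB{G}$.
\end{proof}

\begin{ex}
In the braid group $G=\langle x,y\mid x^2=y^3\rangle$ we have $\chi(x)=3$ and $\chi(y)=2$. Take $t=xy^{-1}$ and $z=x^2$, so that $m=6$ and $V=C_2*C_3$. The equation $X^2z^{-1}=1$ becomes
\[
(U\pi(t)^i)^2=1,\qquad(a^iY^6)^2a^{-6}=1,\qquad U\in F,\qquad Y\in\langle a\rangle.
\]
The second equation forces $i=3$ and $Y=1$. Thus the square roots of $z$ are the elements $ut^3$ with $u\in F$ whose image in $V$ is an involution.
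\end{ex}

\section{Remarks and open questions}

\begin{rmk}
The normal form $ut^iz^n$ is clearly regular, and it is also quasigeodesic. We have $|n|\le|\chi(g)|+1$, and $u=\pi(g)\pi(t)^{-i}$ lies in a subgroup of finite index in $V$. So both $|n|$ and the length of $u$ are bounded linearly in the length of $g$.
\end{rmk}

\begin{rmk}
The auxiliary data in \cite{CGL} are computed from a presentation of $G$, and the same can be done here. Suppose that $G$ satisfies the hypotheses of Theorem~\ref{thm:main} and is given as $\langle B,t\mid tbt^{-1}=\phi(b)\ (b\in B)\rangle$. (From any other finite presentation, one of this form is found by enumerating Tietze transformations, as in \cite[Section 2.5]{CGL}.) The word problem is solvable, so we find $z$ by searching for a word of positive $t$-exponent sum that commutes with every generator. Adding the relator $z$ gives a presentation of $V$. The finite group $F/[G,G]$ is the cokernel of $\phi-\mathrm{id}$ on $F/[F,F]$, so Schreier's lemma yields generators for $[G,G]$.

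Proposition~\ref{prop:reduction} works for any $a\in F\setminus\{1\}$, and for an instance of $\DPAB{G}$ it produces systems of equations with rational constraints. Dahmani and Guirardel \cite[Theorem 3]{DG} give an algorithm that takes a presentation of a virtually free group and such a system, and decides whether there is a solution. Hence a single algorithm decides $\DPAB{G}$ for all the groups of Theorem~\ref{thm:main}.
\end{rmk}

\begin{rmk}\label{rmk:necessary}
Solving equations in $V$ cannot be avoided. If $F$ is non-abelian then $\chi$ is injective on the centre of $G$, so we may take $z$ to generate the centre. An equation holds in $V$ exactly when a lift of its left-hand side commutes with every generator of $G$. So $\DP{V}$ reduces to $\DP{G}$, even without constraints. This is the first step of \cite[Proposition 5.1]{CGL}.
\end{rmk}

When the abelianisation has torsion-free rank at least $2$, the subgroup $[G,G]$ has infinite index in $F$. Unless it is trivial it is then not finitely generated, and Theorem~\ref{thm:general} does not apply. For rank at least $3$ the problem is undecidable \cite[Theorem 1.6]{CGL}. Rank $2$ is left open in \cite{CGL}, and we do not settle it. However, \eqref{eq:test} holds for all subsets of $F$, and $\pi([G,G])=[V,V]$. The substitution of Proposition~\ref{prop:reduction} therefore still reduces $\DPAB{G}$ to equations over $V$ with constraints in $F$, $\langle a\rangle$ and $[V,V]$. For the group $\langle a,b,t\mid tat^{-1}=b,\ tbt^{-1}=a\rangle$ singled out in \cite[Section 7]{CGL} we can take $z=t^2$, which leads to the following.

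\begin{qu}
Is the Diophantine Problem with rational and abelianisation constraints decidable in $\Z*C_2$?
\end{qu}

\begin{thebibliography}{99}

\bibitem{BridsonPiwek}
M.~R. Bridson and P.~Piwek, \emph{Profinite rigidity for free-by-cyclic groups with centre}, arXiv:2409.20513.

\bibitem{CE21}
L.~Ciobanu and M.~Elder, \emph{The complexity of solution sets to equations in hyperbolic groups}, Israel J. Math. \textbf{245} (2021), 869--920.

\bibitem{CiobanuGarreta}
L.~Ciobanu and A.~Garreta, \emph{Group equations with abelian predicates}, Int. Math. Res. Not. IMRN (2024).

\bibitem{CGL}
L.~Ciobanu, R.~D. Gray and A.~Levine, \emph{The Diophantine Problem with constraints in some free-by-cyclic groups}, arXiv:2610.29831.

\bibitem{CHR}
L.~Ciobanu, D.~Holt and S.~Rees, \emph{Equations in groups that are virtually direct products}, J. Algebra \textbf{545} (2020), 88--99.

\bibitem{DG}
F.~Dahmani and V.~Guirardel, \emph{Foliations for solving equations in groups: free, virtually free, and hyperbolic groups}, J. Topol. \textbf{3} (2010), 343--404.

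\bibitem{DiekertElder}
V.~Diekert and M.~Elder, \emph{Solutions to twisted word equations and equations in virtually free groups}, Internat. J. Algebra Comput. \textbf{30} (2020), 731--819.

\bibitem{GrayLevine}
R.~D. Gray and A.~Levine, \emph{Undecidable Diophantine problems in generalisations of one-relator groups}, arXiv:2605.30535.

\bibitem{Levine23}
A.~Levine, \emph{EDT0L solutions to equations in group extensions}, J. Algebra \textbf{619} (2023), 860--899.

\bibitem{Levitt07}
G.~Levitt, \emph{On the automorphism group of generalized Baumslag--Solitar groups}, Geom. Topol. \textbf{11} (2007), 473--515.

\bibitem{Liang}
H.~Liang, \emph{Equation problem over central extensions of hyperbolic groups}, J. Topol. Anal. \textbf{6} (2014), 167--192.

\bibitem{Minasyan}
A.~Minasyan, \emph{Property (LR) and an embedding theorem for virtually free groups}, arXiv:2603.17596.

\end{thebibliography}

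\end{document}
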